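\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{amsmath,amsthm,amssymb,graphicx,enumitem}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\prox}{\mathbf{prox}}
\DeclareMathOperator*{\argmin}{arg\,min}
\allowdisplaybreaks

\title{\bf The Price of Linear Speedup: Tight Time--Communication Trade-offs for Decentralized Non-Convex Stochastic Composite Optimization}
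\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many bits $n$ agents must exchange in order to solve a non-convex stochastic problem faster than one agent. Consider finding a point with squared gradient norm at most $\epsilon$ in high dimension $d$, with smoothness $L$, initial gap $\Delta$, and one sample per agent per round. We prove that a speedup by a factor $\kappa$, above a universal constant, requires $\Omega(\kappa dL\Delta/\epsilon)$ bits. This holds for every randomized algorithm, with arbitrary messages and local computation, even if all agents have the same data distribution and every bit is heard by all of them. A quantized proximal method matches the bound up to a constant factor, also for composite objectives. Thus linear speedup costs $\Theta(dL\Delta/\epsilon)$ bits per agent, and no use of local steps, compression or gossip lowers this order. Up to logarithmic factors, we also determine the trade-off under mean-squared smoothness, where the cost falls to order $d/\sqrt{\epsilon}$ per agent, and the optimal running time of arbitrary protocols on every network with limited bandwidth.
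\end{abstract}

\section{Introduction}

The main reason to distribute a stochastic optimization problem is \emph{linear speedup}: $n$ agents that sample in parallel should finish $n$ times sooner than one. The main cost is communication. Gossip \citep{lian}, local steps \citep{stich} and compression \citep{qsgd,choco} are all attempts to keep the speedup and reduce the cost.

Specifically, we study the composite problem
\begin{equation}\label{eq:problem}
\min_{x\in\R^d}\ \Phi(x):=F(x)+\Psi(x),\qquad F(x):=\frac1n\sum_{i=1}^nF_i(x),\qquad F_i(x)=\E_{\xi\sim\mathcal D_i}[G_i(x,\xi)],
\end{equation}
where $F_i$ is smooth, only agent $i$ can sample from $\mathcal D_i$, and the convex function $\Psi$ is known to everyone. Xiao, Chen, Balasubramanian and Ghadimi \citep{xiao} showed that linear speedup for \eqref{eq:problem} is possible with one sample per agent per round. Their algorithms \texttt{Prox-DASA} and \texttt{Prox-DASA-GT} run for $\cO(n^{-1}\epsilon^{-2})$ rounds, which is optimal, and exchange full vectors in each round.

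How much of this communication is necessary? If the agents share one distribution, any of them can solve the problem alone, so communication serves only to save time. A lower bound must therefore couple time with bits. It must also allow arbitrary encodings, since the choice of encoding is what compression methods optimize. To the best of our knowledge, no such bound was known for finding stationary points. Our \textbf{contributions} are as follows, with $\sigma^2$ denoting the variance of the stochastic gradients.
\begin{itemize}[leftmargin=1em]
\item We show that every algorithm that takes $R$ rounds, sends $B$ bits, and beats the single-agent rate by a large enough constant factor satisfies
\begin{equation}\label{eq:law}
R\cdot B\ \gtrsim\ \frac{d\,(L\Delta)^2\sigma^2}{\epsilon^3}.
\end{equation}
For homogeneous data this is attained, up to a constant, over the whole range of speedups. At linear speedup it is also attained for heterogeneous data.
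\item Under mean-squared smoothness we show that the trade-off for homogeneous data becomes $R\cdot B=\tilde\Theta(d(L\Delta)^2/\epsilon^2)$. Variance reduction thus saves a polynomial factor in communication as well as in samples.
\item On every graph with limited edge bandwidths, we determine the optimal running time for homogeneous data up to logarithmic factors. The lower bound of Tyurin \citep{tyurin} for this problem restricts the form of the messages. Ours does not.
\end{itemize}
Table~\ref{tab:summary} summarizes the case of linear speedup.

\textbf{Related Works on Algorithms.} For \eqref{eq:problem}, \texttt{ProxGT-SA} and \texttt{ProxGT-SR-O} \citep{xin} use large batches and gradient tracking, and \texttt{DEEPSTORM} \citep{mancino} uses momentum-based variance reduction. Our upper bound under plain smoothness combines two known tools: the mini-batch proximal method \citep{glz} and quantization with variable-length codes \citep{qsgd}. Under mean-squared smoothness we use recursive and nested gradient estimators \citep{spider,snvrg} on a dyadic schedule, as in \citep{asi}. That local variance reduction saves communication rounds when data are similar was shown in \citep{patel}.

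\textbf{Related Works on Lower Bounds.} The sample complexity of finding stationary points was settled in \citep{arjevani}, building on the chain construction of \citep{carmon}. Most communication lower bounds restrict the algorithm. They impose a span or zero-respecting condition \citep{as,lu}, and those that account for message size also prescribe the compressor \citep{huang,shadowheart,tyurin}. Arjevani and Shamir \citep{as}, working in the convex case, asked for multi-round bounds without structural assumptions. Woodworth \citep{woodworth} bounds the number of synchronizations for non-convex problems up to a factor $\log n$, but not their size. Unrestricted bit bounds are known for convex problems \citep{tl,ak,ghadiri}, for convex optimization with separately quantized gradients \citep{acharya}, and for Gaussian mean estimation \citep{braverman,barnes}. Mean estimation accounts for about $d$ bits per agent. We show that this cost must be paid $\Omega(L\Delta/\epsilon)$ times without increasing the dimension.

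\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\caption{Cost of linear speedup for fixed $L,\Delta,\sigma$. Entries for earlier methods are derived from \citep[Table 1]{xiao} and omit network factors. Our bit counts are for the broadcast model. On an arbitrary connected graph the upper bounds grow by a factor $\cO(\log n)$.}
\label{tab:summary}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Algorithm} & \textbf{Samples per Agent} & \textbf{Communication per Agent} & \textbf{Data}\\ \hline
\multicolumn{4}{|c|}{\bf Smoothness}\\ \hline
\texttt{ProxGT-SA} \citep{xin} & $\cO(n^{-1}\epsilon^{-2})$ & $\cO(d\epsilon^{-1}\log n)$ reals & heterogeneous\\
\texttt{Prox-DASA-GT} \citep{xiao} & $\cO(n^{-1}\epsilon^{-2})$ & $\cO(dn^{-1}\epsilon^{-2})$ reals & heterogeneous\\
Algorithm~\ref{alg} & $\cO(n^{-1}\epsilon^{-2})$ & $\cO(d\epsilon^{-1})$ bits & heterogeneous\\
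\bf Any algorithm (Theorem~\ref{thm:lower}) & $\cO(n^{-1}\epsilon^{-2})$ & $\Omega(d\epsilon^{-1})$ bits & homogeneous\\ \hline
\multicolumn{4}{|c|}{\bf Mean-squared smoothness}\\ \hline
\texttt{ProxGT-SR-O} \citep{xin} & $\cO(n^{-1}\epsilon^{-1.5})$ & $\cO(d\epsilon^{-1}\log n)$ reals & heterogeneous\\
\texttt{DEEPSTORM} \citep{mancino} & $\cO(n^{-1}\epsilon^{-1.5})$ & $\cO(dn^{-1}\epsilon^{-1.5})$ reals & heterogeneous\\
Algorithm~\ref{alg} & $\tilde\cO(n^{-1}\epsilon^{-1.5})$ & $\tilde\cO(d\epsilon^{-0.5})$ bits & homogeneous\\
\bf Any algorithm (Theorem~\ref{thm:lower}) & $\cO(n^{-1}\epsilon^{-1.5})$ & $\Omega(d\epsilon^{-0.5})$ bits & homogeneous\\ \hline
\end{tabular}}
\footnotesize{In our rows the second column is the number of rounds, with at most one sample per agent in each round.}
\end{table}

\section{Preliminaries}

\textbf{Notations.} We write $\norm{\cdot}$ for the Euclidean norm and the induced operator norm. The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide universal constants, and $c,C,c_0,C_1,\dots$ are positive universal constants. The proximal operator and the proximal gradient mapping are
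\[
\prox_\Psi^\gamma(x)=\argmin_y\Big\{\frac{\norm{y-x}^2}{2\gamma}+\Psi(y)\Big\},\qquad
\cG(x,z,\gamma)=\frac1\gamma\big(x-\prox_\Psi^\gamma(x-\gamma z)\big).
\]

\textbf{Assumptions.} The parameters below are known to the agents.

\begin{assumption}\label{a:smooth}
Each $\nabla F_i$ is $L$-Lipschitz, and $\Psi$ is closed, proper and convex. Moreover, $\Phi(0)-\inf\Phi\le\Delta$ and $\norm{\nabla F_i(0)}\le\zeta$ for all $i$, where $\zeta^2\ge2L\Delta$.
\end{assumption}

\begin{assumption}\label{a:var}
All samples are independent, $\E[\nabla G_i(x,\xi)]=\nabla F_i(x)$, and $\E\norm{\nabla G_i(x,\xi)-\nabla F_i(x)}^2\le\sigma^2$.
\end{assumption}

\begin{assumption}[Mean-squared smoothness]\label{a:mss}
$\E\norm{\nabla G_i(x,\xi)-\nabla G_i(x',\xi)}^2\le L^2\norm{x-x'}^2$.
\end{assumption}

The \emph{smooth class} is defined by Assumptions~\ref{a:smooth} and~\ref{a:var}. The \emph{mean-squared smooth class} adds Assumption~\ref{a:mss}. An instance is \emph{homogeneous} if $(G_i,\mathcal D_i)$ does not depend on $i$. The parameter $\zeta$ enters our bounds only through a logarithm. For homogeneous instances with $\Psi\equiv0$, the bound $\norm{\nabla F(0)}^2\le2L\Delta$ holds automatically.

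\textbf{Computation and communication.} In each \emph{round}, every agent chooses up to two query points, draws one fresh sample, and receives the stochastic gradients of that sample at these points. The agents then communicate. They have shared randomness and unlimited memory and computation. Queries, transmitted bits and outputs are arbitrary measurable functions of what an agent has seen. We consider two models.
\begin{itemize}[leftmargin=1em]
\item In the \emph{broadcast model}, agents write bits on a board that all can read. The board and the shared randomness determine who writes next and when the round ends. The cost $B$ is the expected number of bits written, in the worst case over instances. This is the standard blackboard model. It includes protocols that send self-delimiting messages along the edges of a graph, and protocols with a server whose messages are free.
\item In the \emph{bandwidth model}, the agents are the nodes of a connected graph whose edges have integer capacities $\mathrm{cap}(e)\ge1$. Communication is a sequence of one-bit transmissions, scheduled in advance, that uses edge $e$ at most $\mathrm{cap}(e)$ times per round.
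\end{itemize}
Neither model charges for latency, which only strengthens the lower bounds.

\section{Algorithm}

Algorithm~\ref{alg} attains the trade-offs. Agent $1$ is the \emph{leader} and runs a proximal gradient method. The first $m$ agents help it estimate gradients.

\subsection{Proximal Steps with Nested Teams}

The period $H$ is a power of two. Every $H$ iterations, all $m$ agents estimate the gradient from scratch. At any other iteration $k$, the leader updates the estimate from iteration $k-h$, where $h=\gcd(k,H)$. Such an update needs about $h^2$ samples and occurs once every $2h$ iterations. We assign it to a team of size proportional to $h$. Each value of $h$ then uses the same order of total time and total communication, or less. The most frequent updates are made by the leader alone. For $H=1$ the method is mini-batch proximal SGD.

\begin{algorithm}[t]
\caption{Quantized proximal method with nested teams}\label{alg}
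\KwIn{$m$, $H$, $x^0=0$; set $J=1+\log_2H$, $\delta^2=\epsilon/600$, $K=\lceil L\Delta/\delta^2\rceil$}
\For{$k=0,1,\dots,K-1$}{
$h=h_k=\gcd(k,H)$ and $m_h=\lceil mh/H\rceil$\;
the leader sends to agents $2,\dots,m_h$ the point $\hat x^k$ of $\frac{\delta}{L\sqrt d}\mathbb Z^d$ nearest to $x^k$\;
\For{$i=1,\dots,m_h$ (in parallel)}{
\lIf{$h=H$}{$u_i^k=$ mean of $\lceil\sigma^2/(m\delta^2)\rceil$ samples of $\nabla G_i(\hat x^k,\xi)$}
\lElse{$u_i^k=$ mean of $\lceil64Jh^2/m_h\rceil$ samples of $\nabla G_i(\hat x^k,\xi)-\nabla G_i(\hat x^{k-h},\xi)$}
round $u_i^k$ without bias to $v_i^k\in\delta\sqrt{m_h/(Jd)}\,\mathbb Z^d$ and send it to the leader\;
}
$z^k=\frac1{m_h}\sum_{i\le m_h}v_i^k$, plus $z^{k-h}$ if $h<H$\;
$x^{k+1}=\prox_\Psi^{1/L}(x^k-z^k/L)$\;
}
\KwOut{$\hat x^k$ for a uniformly random $k\in\{0,\dots,K-1\}$}
\end{algorithm}

\subsection{Encoding}

Unbiased rounding moves each coordinate independently to one of the two nearest grid points. For $k\ge1$ the leader transmits $\hat x^k-\hat x^{k-h}$. The team already knows $\hat x^{k-h}$ because $h_{k-h}\ge h$. When $h=H$ and $k\ge1$, agent $i$ transmits $v_i^k-v_i^{k-H}$, and otherwise it transmits $v_i^k$. In grid units, each message is a vector $a\in\mathbb Z^d$. Applying the Elias code to its entries gives a self-delimiting string of length $\cO(d\log(2+\norm a^2/d))$, by concavity of the logarithm.

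\section{Complexity Analysis}

\subsection{Notions of Stationarity and Speedup}

\begin{definition}\label{def}
An algorithm with outputs $x_1,\dots,x_n$ finds an $\epsilon$-stationary point if, with probability at least $2/3$, some agent $i$ has $\norm{\cG(x_i,\nabla F(x_i),1/L)}^2\le\epsilon$.
\end{definition}

We use this weak requirement so that the lower bounds apply widely. For $\Psi\equiv0$, the criterion of \citep{xiao} gives $\frac1n\sum_i\E\norm{\nabla F(x_i)}^2\le4\epsilon$, which implies Definition~\ref{def} at accuracy $12\epsilon$. Conversely, for $H=1$ and $m=n$, Algorithm~\ref{alg} meets the criterion of \citep{xiao} with zero consensus error. Define
\[
T=\frac{L\Delta}{\epsilon},\qquad M=\frac{\sigma^2}{\epsilon},\qquad
N=\begin{cases}T&\text{in the smooth class},\\ T/\sqrt M&\text{in the mean-squared smooth class}.\end{cases}
\]
When $M$ and $N$ are large, the optimal number of rounds for a single agent is $\Theta(NM)$ \citep{arjevani}. We therefore define the \emph{speedup} of an algorithm with $R$ rounds as $\kappa=NM/R$. Our lower bounds hold in the regime
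\begin{equation}\label{eq:regime}
M\ge C,\qquad N\ge C,\qquad d\ge C\,T\log(2nTM).
\end{equation}

\subsection{Main Results}

\begin{theorem}[Lower bound]\label{thm:lower}
There are universal constants $c,C>0$ with the following property. Fix either class and assume \eqref{eq:regime}. Suppose that an algorithm in the broadcast model has speedup $\kappa\ge C$ and finds an $\epsilon$-stationary point of every homogeneous instance with $\Psi\equiv0$. Then $\kappa\le Cn$ and
\[
B\ \ge\ c\,\kappa\,d\,N .
\]
Moreover, on some instance the expected number of rounds with communication is at least $cN$.
\end{theorem}

\begin{theorem}[Upper bound]\label{thm:upper}
Let $M,N\ge1$. In the smooth class take $H=1$ and $m\le\min\{n,M\}$. In the mean-squared smooth class take $H=2^{\lceil\log_2\sqrt M\rceil}$ and $m\le\min\{n,\sqrt M\}$. Suppose that the instance is homogeneous, or that $H=1$ and $m=n$. Then the output $x$ of Algorithm~\ref{alg} satisfies $\E\norm{\cG(x,\nabla F(x),1/L)}^2\le\epsilon/4$, and with $J=1+\log_2H$,
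\[
R\lesssim\frac{J^2NM}{m},\qquad B\lesssim m\,d\,\big(J^2N+\log(2+\zeta^2/\epsilon)\big).
\]
On any connected graph, the expected number of bits summed over all edges obeys the same bound times $\log(2m)$.
\end{theorem}

Choosing $m\asymp J^2\kappa$ gives the trade-offs.

\begin{corollary}\label{cor}
Assume \eqref{eq:regime} and $\log(\zeta^2/\epsilon)\lesssim J^2N$; the latter holds for $\zeta^2=2L\Delta$. Let $B_*(R)$ be the least cost of solving all homogeneous instances of \eqref{eq:problem} in $R$ rounds in the broadcast model.
\begin{enumerate}[label=(\roman*),leftmargin=2em]
\item In the smooth class, for $C\le\kappa\le c\min\{n,M\}$,
\[
B_*(R)\asymp\frac{d\,(L\Delta)^2\sigma^2}{\epsilon^3R}.
\]
\item In the mean-squared smooth class, for $C\le\kappa\le c\min\{n,\sqrt M\}/\log^2M$,
\[
\frac{d\,(L\Delta)^2}{\epsilon^2R}\lesssim B_*(R)\lesssim\frac{d\,(L\Delta)^2}{\epsilon^2R}\log^4M .
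\]
\end{enumerate}
In the smooth class with $n\le M$ above a universal constant, linear speedup costs $\Theta(dL\Delta/\epsilon)$ bits per agent on average, for homogeneous and heterogeneous data alike.
\end{corollary}

For the bandwidth model, let $\lambda(S)$ be the least capacity of a cut that separates two agents of a set $S$, with $\lambda(S)=\infty$ if $|S|=1$. Define
\[
\tau_*=\min_{S\ne\emptyset}\Big\{\frac{M}{|S|}+\frac{d}{\lambda(S)}\Big\}.
\]

\begin{theorem}[Every network]\label{thm:net}
Consider homogeneous instances of the smooth class. Assume \eqref{eq:regime} and $T\ge C\log^2(2n)$. On every network in the bandwidth model, the least number $R_*$ of rounds needed to find an $\epsilon$-stationary point satisfies
\[
\frac{T(1+\tau_*)}{\log^4(2n)}\ \lesssim\ R_*\ \lesssim\ T(1+\tau_*)\log\frac{nd\zeta^2}{\epsilon}.
\]
The lower bound holds already for $\Psi\equiv0$.
\end{theorem}

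\begin{remark}[Compression and local steps]
Theorem~\ref{thm:lower} covers error feedback, sketching, adaptive quantization, client sampling and local steps, in any combination. Starting from Algorithm~\ref{alg} with $H=1$, any saving in bits is paid for by a proportional loss in time, until the speedup is constant. With $o(dT)$ bits, the speedup is bounded by a constant however many agents are available, subject to \eqref{eq:regime}.
\end{remark}

\begin{remark}[Earlier methods]
\texttt{Prox-DASA(-GT)} sends order $TM/n$ vectors per agent, whereas order $T$ vectors are necessary and sufficient. The min-cut form of $\tau_*$, and the use of Gomory--Hu trees and Steiner packings for this problem, come from \citep{tyurin}. There the lower bound assumes that messages are coordinates selected independently of the data. The new part of Theorem~\ref{thm:net} is that no other encoding does better.
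\end{remark}

\subsection{Proof Sketch}

We outline the lower bounds. Complete proofs are in the Appendix.

\textbf{Step 1:} We build a function with $\Theta(N)$ stages. To pass stage $t$, the algorithm must locate a random \emph{long key} $\theta_t$ of dimension $\Theta(d)$. Giving each stage its own coordinates would leave only $d/N$ of them per key and would lose the factor $N$. Instead, all stages share one block of coordinates. Locating $\theta_t$ exposes a \emph{short key} $c_t$ of logarithmic dimension. Storing $c_t$ in a small separate block records the progress and releases the shared block for stage $t+1$.

\textbf{Step 2:} Until $\theta_t$ is located, it enters the function linearly, so Gaussian noise turns stage $t$ into a mean estimation problem. With speedup $\kappa$, a typical stage lasts $\cO(M/\kappa)$ rounds. In that time each agent reaches signal-to-noise ratio $\cO(1/\kappa)$, and each transmitted bit carries $\cO(1/\kappa)$ nats about $\theta_t$. Since $\Omega(d)$ nats are needed, a typical stage costs $\Omega(\kappa d)$ bits.

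\textbf{Step 3:} For Theorem~\ref{thm:net}, each stage has $\cO(\log n)$ long keys in sequence, and each key is revealed only by rare samples. A key is too long to cross a small cut quickly. A Gomory--Hu tree then shows that, in a short time window, the expected number of discoveries halves from one key to the next.

\section{Conclusion}

We have determined the trade-off between time and communication for non-convex stochastic composite optimization with homogeneous data, over all algorithms. We have also determined the cost of linear speedup with heterogeneous data in the smooth class. The lower bounds require the high dimension in \eqref{eq:regime}, and Theorem~\ref{thm:lower} requires a speedup above a universal constant. We have not determined the trade-off for heterogeneous data at smaller speedups or under mean-squared smoothness, nor the joint effect of bandwidth and latency.

\appendix

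\section{Proofs of the Lower Bounds}

\subsection{Technical Lemmas}

If $\theta\sim\cN(0,I_D/D)$, then for every fixed $z\in\R^D$,
\begin{equation}\label{eq:ball}
\Pr(\norm{\theta-z}\le1/2)\le e^{-D/4},\qquad\Pr(\norm\theta>2)\le e^{-D/4}.
\end{equation}
Indeed, the first probability is largest at $z=0$ by Anderson's inequality. Both claims then follow from the chi-square tail bound $(ae^{1-a})^{D/2}$, with $a=1/4$ and $a=4$.

The next lemma is a variant of the known bounds for distributed mean estimation \citep{braverman}. Its first part follows the Fisher information method of \citep{barnes}, combined with the logarithmic Sobolev inequality as in \citep{aras}. We need the second part because an agent may locate the mean from its private data without announcing it.

\begin{lemma}[Private guesses of a Gaussian mean]\label{lem:mean}
There is $c_0>0$ with the following property. Let $\theta\sim\cN(0,I_D/D)$. Each of $n$ agents holds $b\ge1$ samples $\theta+\xi$, with independent noises $\xi\sim\cN(0,s^2I_D/D)$. The agents run a deterministic protocol that writes at most $B_0$ bits on the board. Each agent then makes at most $2b$ guesses, which are functions of its samples and the board. Put $\beta=b/s^2$. If
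\[
\beta\le c_0,\qquad\beta\min\{B_0+1,\ nD\}\le c_0D,\qquad\log(2nb)\le c_0D,
\]
then the probability that some guess is within distance $1/2$ of $\theta$ is at most $1/10$.
\end{lemma}

\begin{proof}
Put $\vartheta=\sqrt D\,\theta$. After rescaling, the data of agent $i$ is $X_i\sim\cN(Q\vartheta,I_{bD})$ with $Q^\top Q=\beta I_D$. The board $\Pi$ takes at most $2^{B_0+1}$ values. Each bit depends only on earlier bits and on the data of its writer, so $\{\Pi=\pi\}=\bigcap_i\{X_i\in E_i^\pi\}$ for some sets $E_i^\pi$. Discard the boards for which one of these sets is null, and define
\[
u_i^\pi(\vartheta)=\Pr(X_i\in E_i^\pi\mid\vartheta),\qquad u^\pi(\vartheta)=\prod_iu_i^\pi(\vartheta),\qquad\bar u^\pi=\E\,u^\pi(\vartheta).
\]
The functions $u_i^\pi$ are smooth and positive.

\emph{Information on the board.} Fix $\vartheta$ and let
\[
S_i^\pi=\nabla\log u_i^\pi(\vartheta)=\E\big[Q^\top(X_i-Q\vartheta)\ \big|\ X_i\in E_i^\pi,\ \vartheta\big].
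\]
Jensen's inequality gives $\exp\ip{a}{S_i^\pi}\le e^{\beta\norm a^2/2}/u_i^\pi$ for every $a$. With $a=S_i^\pi/\beta$ this reads $\norm{S_i^\pi}^2\le2\beta\log(1/u_i^\pi)$. Since the product sets partition the data space,
\begin{equation}\label{eq:partition}
\sum_\pi\prod_iu_i^\pi(\vartheta_i)=1\qquad\text{for all }\vartheta_1,\dots,\vartheta_n .
\end{equation}
Differentiating in $\vartheta_i$ and $\vartheta_j$ gives $\sum_\pi u^\pi\langle S_i^\pi,S_j^\pi\rangle=0$ for $i\ne j$. Therefore
\[
\sum_\pi\frac{\norm{\nabla u^\pi}^2}{u^\pi}=\sum_\pi u^\pi\sum_i\norm{S_i^\pi}^2\le2\beta\sum_\pi u^\pi\log\frac1{u^\pi}\le2\beta(B_0+1).
\]
The Gaussian logarithmic Sobolev inequality \citep{gross} states that $\E[u\log(u/\E u)]\le\frac12\E[\norm{\nabla u}^2/u]$ for a smooth positive function $u$ of a standard Gaussian vector. Summing it over $\pi$ bounds the mutual information: $I(\vartheta;\Pi)\le\beta(B_0+1)$. Also $I(\vartheta;\Pi)\le I(\vartheta;X_1,\dots,X_n)=\frac D2\log(1+n\beta)$. Hence $I(\vartheta;\Pi)\le c_0D$.

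The variable $\iota=\log(u^\Pi(\vartheta)/\bar u^\Pi)$ has mean $I(\vartheta;\Pi)$ and satisfies $\Pr(\iota<-a)\le e^{-a}$. So its positive part has mean at most $c_0D+1$. For small $c_0$, Markov's inequality gives $\Pr(\iota>D/20)\le1/20$.

\emph{Private data.} Fix $i$, and let $\phi$ denote the standard Gaussian density. We have
\[
\Pr\big(u_i^\Pi(\vartheta)<e^{-D/20}u_i^\Pi(0)\big)\le e^{-D/20},\qquad
\Pr\big(\phi(X_i-Q\vartheta)>e^{D/20}\phi(X_i)\big)\le e^{-D/40}.
\]
The first bound follows from \eqref{eq:partition} with $\vartheta_i=0$ and $\vartheta_j=\vartheta$ for $j\ne i$. The second is Markov's inequality, since the likelihood ratio has mean $\E e^{\beta\norm\vartheta^2}=(1-2\beta)^{-D/2}\le e^{D/40}$. Outside these two events and $\{\iota>D/20\}$, the joint density of $(\vartheta,\Pi,X_i)$ satisfies
\[
\phi(\vartheta)\,u^\pi(\vartheta)\,\frac{\phi(x-Q\vartheta)\mathbf 1_{E_i^\pi}(x)}{u_i^\pi(\vartheta)}
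\ \le\ e^{3D/20}\cdot\phi(\vartheta)\,\bar u^\pi\,\frac{\phi(x)\mathbf 1_{E_i^\pi}(x)}{u_i^\pi(0)}.
\]
The right side is $e^{3D/20}$ times a probability density under which $\vartheta$ is independent of $(\Pi,X_i)$. Under that density each guess of agent $i$ succeeds with probability at most $e^{-D/4}$, by \eqref{eq:ball}. Summing over agents, the total probability is at most $\frac1{20}+n(2e^{-D/40}+2be^{-D/10})$. This is at most $1/10$ for small $c_0$.
\end{proof}

We now introduce the pieces of the hard function. Fix a smooth non-increasing $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. In any dimension, put
\[
\chi_r(z)=\chi(\norm z/r),\qquad V(z)=-\int_{\norm z}^\infty a\,\chi(4a)\,da,\qquad
p(z;\theta)=\chi_3(z)\Big(\tfrac12\norm z^2-\ip z\theta\Big)-30 .
\]
Then $\nabla V(z)=\chi_{1/4}(z)z$ and $-1/8\le V\le0$, and $V(z)=0$ for $\norm z\ge1/2$. The function $p$ is affine in $\theta$, and $p\le0$ if $\norm\theta\le2$. For fixed $r$ and $\norm\theta\le2$, these functions and their first two derivatives in $z$ are bounded independently of the dimension. Let $C_1\ge1$ bound $\norm{\nabla p}$, and put $q(z)=C_1(\norm z-2)_+^2$. Then $\nabla q$ is $2C_1$-Lipschitz, and
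\begin{equation}\label{eq:q}
\ip{\nabla q(z)}{z-\theta}\ge0\qquad\text{whenever }\norm\theta\le2 .
\end{equation}

\begin{lemma}\label{lem:pull}
Let $\norm\theta\le2$ and $a\ge0$, with $a=0$ if $\norm{z-\theta}>1/2$. If $\norm{\nabla p(z;\theta)+\nabla q(z)+a(z-\theta)}<1/8$, then $\norm{z-\theta}<1/8$.
\end{lemma}

\begin{proof}
If $\norm z>3$, then $a=0$ and the norm is at least $2C_1-C_1\ge1$. So $\norm z\le3$ and $\nabla p(z;\theta)=z-\theta$. Now take the inner product with $z-\theta$ and use \eqref{eq:q}.
\end{proof}

\subsection{Building Blocks of the Main Proofs}

\textbf{The function.} There are $P$ stages. Stage $t$ has long keys $\theta_{t,1},\dots,\theta_{t,\ell}\in\R^D$ and a short key $c_t\in\R^{D_0}$. The variable is $x=(w,y)$, with blocks $w_1,\dots,w_\ell\in\R^D$ and $y_1,\dots,y_P\in\R^{D_0}$. Write $y_{<t}=(y_1,\dots,y_{t-1})$, and similarly $c_{<t}$. Define the gates
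\[
a_t(y)=\chi_{1/32}(y_{<t}-c_{<t})\big(1-\chi_{1/8}(y_t-c_t)\big),\qquad
\eta_{t,0}=1,\qquad\eta_{t,j}(w)=\chi_{1/8}(w_j-\theta_{t,j}),
\]
where the first factor of $a_1$ is $1$. Put
\begin{align}
U(x)&=\sum_{t=1}^Pa_t(y)\Big[\sum_{j=1}^\ell\eta_{t,j-1}(w)\,p(w_j;\theta_{t,j})+\eta_{t,\ell}(w)\,p(y_t;c_t)\Big],\label{eq:U}\\
f(x)&=U(x)+\omega\sum_{t=1}^PV(y_t-c_t)+\sum_{t=1}^Pq(y_t)+\sum_{j=1}^\ell q(w_j).\notag
\end{align}
We call the keys \emph{admissible} if all have norm at most $2$. We say that $x$ \emph{hits} $\theta_{t,j}$ if $\norm{w_j-\theta_{t,j}}\le1/2$, and that it hits $c_t$ if $\norm{y_t-c_t}\le1/2$.

On the closed support of $a_t$ we have $\norm{y_t-c_t}\ge1/8$, and $\norm{y_{t'}-c_{t'}}\le1/16$ for all $t'<t$. These supports are therefore disjoint. So for admissible keys, $|U|$, $\norm{\nabla U}$ and $\norm{\nabla^2U}$ are at most $C_2\ell$, for every $P$. We set $\omega=64(C_2\ell+1)$.

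\begin{lemma}\label{lem:geometry}
For admissible keys, $\nabla f$ is $\cO(\ell)$-Lipschitz and $f(0)-\inf f\lesssim\ell P$. Every $x$ with $\norm{\nabla f(x)}<1/8$ hits $c_P$.
\end{lemma}

\begin{proof}
The first two claims hold because $f-U$ is a sum of functions of separate blocks, $f(0)\le C_2\ell$, and $f\ge-C_2\ell-\omega P/8$.

Suppose that $\norm{\nabla f(x)}<1/8$ and $x$ does not hit $c_P$. Let $t$ be the first index with $\norm{y_t-c_t}>1/4$, and put $e=y_{<t}-c_{<t}$. By \eqref{eq:q} and the formula for $\nabla V$,
\[
\tfrac18\norm e\ \ge\ \ip{\nabla_{y_{<t}}f(x)}{e}\ \ge\ \omega\norm e^2-C_2\ell\norm e .
\]
Thus $\norm e<1/64$. In a neighborhood of $x$, then, $a_t=1$ and all other $a_{t'}$ vanish.

We show by induction that $\eta_{t,j}(w)=1$ for $j=0,\dots,\ell$. Suppose $\eta_{t,j-1}(w)=1$. The gradient of $\eta_{t,j}$ is a non-positive multiple of $w_j-\theta_{t,j}$, and in \eqref{eq:U} it is multiplied by a value $p\le0$. Hence
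\[
\nabla_{w_j}f(x)=\nabla p(w_j;\theta_{t,j})+\nabla q(w_j)+a(w_j-\theta_{t,j})
\]
with $a$ as in Lemma~\ref{lem:pull}. That lemma gives $\norm{w_j-\theta_{t,j}}<1/8$, so $\eta_{t,j}(w)=1$. Finally,
\[
\nabla_{y_t}f(x)=\nabla p(y_t;c_t)+\nabla q(y_t)+\omega\chi_{1/4}(y_t-c_t)(y_t-c_t).
\]
Lemma~\ref{lem:pull} gives $\norm{y_t-c_t}<1/8$, which contradicts the choice of $t$.
\end{proof}

\textbf{The noise.} We use two random functions $g(x,\xi)$ with $\E\nabla g(x,\xi)=\nabla f(x)$. Let $C_3\ge1$ be large enough for the bounds below and for the two implicit constants in Lemma~\ref{lem:geometry}.
\begin{itemize}[leftmargin=1em]
\item \emph{Gaussian noise}, for $\ell=1$ and $s\ge1$. Let $\xi=(\xi_1,\dots,\xi_P)$ have independent $\cN(0,s^2I_D/D)$ blocks. Obtain $g$ from $f$ by replacing each $p(w_1;\theta_{t,1})$ with $p(w_1;\theta_{t,1}+\xi_t)$. Then
\[
g(x,\xi)-f(x)=-\sum_ta_t(y)\chi_3(w_1)\ip{w_1}{\xi_t}.
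\]
The gradient and Hessian of the $t$-th term are $\cO(\norm{\xi_t})$. At most one term has a non-zero gradient at any point, so at most two matter for a pair of points. Hence $\nabla g$ has variance at most $C_3^2s^2$ and satisfies Assumption~\ref{a:mss} with constant $C_3s$.
\item \emph{Bernoulli noise}, in the spirit of \citep{arjevani}. Let $\xi\sim\mathrm{Bernoulli}(\mu)$ and $g(x,\xi)=f(x)+(\xi/\mu-1)U(x)$. Then $\nabla g$ has variance at most $C_3^2\ell^2(1-\mu)/\mu$.
\end{itemize}

\textbf{The parameters.} Put $\Lambda=C_3\ell$ for the smooth class and $\Lambda=C_3s$ for the mean-squared smooth class. Choose
\[
s^2=\frac M{81C_3^2},\qquad\mu=\min\Big\{1,\frac{81C_3^2\ell^2}M\Big\},\qquad P=\Big\lfloor\frac T{81C_3\ell\Lambda}\Big\rfloor,
\]
and give every agent the function
\[
G(x,\xi)=\alpha\varrho\,g(x/\varrho,\xi),\qquad\alpha=9\sqrt\epsilon,\qquad\varrho=\alpha\Lambda/L .
\]
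For admissible keys, the smoothness constant is at most $\alpha\Lambda/\varrho=L$, the variance is at most $\sigma^2$, and the gap is at most $\alpha\varrho C_3\ell P\le\Delta$. So the instance lies in the class. Moreover, $\norm{\nabla F(x)}^2\le\epsilon$ implies $\norm{\nabla f(x/\varrho)}<1/8$. From now on we undo the scaling and let the algorithm query $g$.

Take $D=\lfloor d/(2\ell)\rfloor$ and $D_0=\lceil C_4\log(2nTM)\rceil$ with $C_4$ large. In both applications $P\ge1$, and so $\ell\le P\ell\le T$. If $C$ in \eqref{eq:regime} is large compared with $C_4$, then $\ell D+PD_0\le d$ and $D\ge d/(4\ell)\ge D_0$. The function ignores any remaining coordinates. We draw all keys independently, with $\theta_{t,j}\sim\cN(0,I_D/D)$ and $c_t\sim\cN(0,I_{D_0}/D_0)$.

\textbf{The ideal run.} For $t\le P$, obtain $g^{(t)}$ from $g$ by three changes:
\begin{enumerate}[label=(\roman*),leftmargin=2.5em,itemsep=0pt]
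\item delete the stages after $t$ from \eqref{eq:U};
\item delete the terms $V(y_{t'}-c_{t'})$ with $t'\ge t$;
\item in stage $t$, replace $1-\chi_{1/8}(y_t-c_t)$ with $1$ and delete the term $\eta_{t,\ell}(w)p(y_t;c_t)$.
\end{enumerate}
Put $g^{(P+1)}=g$. The function $g^{(t)}$ involves only the keys of earlier stages and the long keys of stage $t$. It agrees with $g$ near every point that hits none of $\theta_{t,\ell},c_t,\dots,c_P$.

Fix an algorithm with $R\le2TM$ rounds that finds an $\epsilon$-stationary point for all admissible keys. Regard its outputs as the queries of round $R+1$, and let it query $0$ in silence afterwards. Its \emph{ideal run} is defined as follows. Put $r_1=1$. Phase $t$ starts in round $r_t$, and its queries are answered using $g^{(t)}$. For $t\le P$, let $r_{t+1}$ be the first round after $r_t$ in which a query hits $\theta_{t,\ell}$. That round already belongs to phase $t+1$.

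Let $\cH_t$ consist of the algorithm's randomness, the keys of the stages before $t$, and the samples drawn before round $r_t$. It determines the ideal run up to and including the queries of round $r_t$. On $\{r_t<\infty\}$, conditionally on $\cH_t$, the keys of stage $t$ and the samples from round $r_t$ onward are independent and have their original laws.

\begin{lemma}\label{lem:ideal}
With probability at least $0.6$, the keys are admissible, the ideal and real runs coincide up to the outputs, and $r_{P+1}\le R$.
\end{lemma}

\begin{proof}
Call a query of the ideal run in round $r\le R+1$ \emph{premature} if, for some $t$, it hits $c_t$ while $r\le r_{t+1}$, or it hits $\theta_{t,\ell}$ while $r\le r_t$. The queries up to round $r_{t+1}$ are those of a run in which phase $t$ never ends, and that run is independent of $c_t$. Likewise, the queries up to round $r_t$ are those of a run that is independent of $\theta_{t,\ell}$. By \eqref{eq:ball}, a premature query occurs with probability at most $4Pn(R+1)e^{-D_0/4}\le0.01$. The keys are inadmissible with probability at most $P(\ell+1)e^{-D_0/4}\le0.01$.

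If no query is premature, then no query of phase $t$ hits any of $\theta_{t,\ell},c_t,\dots,c_P$. The two runs then coincide, by induction on the rounds. If in addition the keys are admissible and the real run succeeds, some output hits $c_P$ by Lemma~\ref{lem:geometry}. This output is not premature, so $R+1>r_{P+1}$. All of this happens with probability at least $\frac23\cdot0.99-0.01\ge0.6$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Use Gaussian noise with $\ell=1$. In both classes $P\asymp N$, $s^2\asymp M$ and $D\asymp d$. Also $R\le TM$. Put
\[
b=\Big\lfloor\frac{4R}P\Big\rfloor,\qquad\bar\beta=\frac{4R}{Ps^2}\asymp\frac1\kappa,\qquad B_0=\Big\lfloor\frac{c_0D}{\bar\beta}\Big\rfloor-1 .
\]
Since $\kappa\ge C$, we have $b/s^2\le\bar\beta\le c_0$ and $B_0\asymp\kappa d$. Call phase $t\le P$ of the ideal run \emph{cheap} if it is completed, lasts at most $b$ rounds, and writes at most $B_0$ bits.

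We claim that each phase is cheap with probability at most $1/10$. This is clear if $b=0$. Otherwise, condition on $\cH_t$ with $r_t<\infty$, and on the blocks $\xi_{t'}$, $t'<t$, of all future samples. The function $g^{(t)}(\cdot,\xi)$ is then determined by $\theta_{t,1}+\xi_t$. So agents who hold $b$ samples each, as in Lemma~\ref{lem:mean}, can simulate $b$ rounds of the algorithm with answers from $g^{(t)}$. They do not check whether the phase has ended, and they stop early if more than $B_0$ bits would be written. As its guesses, each agent takes the $w_1$-blocks of its queries in those rounds among $r_t+1,\dots,r_t+b$ that the simulation reaches. If phase $t$ is cheap, one of these guesses is within distance $1/2$ of $\theta_{t,1}$. Lemma~\ref{lem:mean} proves the claim.

By Markov's inequality, the probability that at least $P/2$ phases are cheap is at most $1/5$. So with probability at least $0.4$, the event of Lemma~\ref{lem:ideal} holds and fewer than $P/2$ phases are cheap. On this event all $P$ phases fit into $R$ rounds, so at most $P/4$ of them last more than $b$ rounds. Hence at least $P/4$ phases write more than $B_0$ bits each, and these bits are also written in the real run. Averaging over admissible keys gives
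\[
B\ge0.1\,PB_0\gtrsim\kappa dN .
\]
The phases occupy disjoint sets of rounds. So for some admissible keys, the expected number of rounds with communication is at least $0.1P\gtrsim N$.

Finally, suppose $\kappa>Cn$. Then $n\bar\beta\le c_0$, and Lemma~\ref{lem:mean} applies for every value of $B_0$. Letting $B_0\to\infty$, each phase is completed within $b$ rounds with probability at most $1/10$. As above, with positive probability all $P$ phases are completed, fewer than $P/2$ of them last at most $b$ rounds, and at most $P/4$ last longer. This is impossible. \qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:net}}

Since $\tau_*\le M$, we may assume $R\le2TM$. Use Bernoulli noise with $\ell=\lceil\log_2(10n)\rceil$. Then $P\asymp T/\ell^2$ and $\mu M\lesssim\ell^2$.

\textbf{Clusters.} By the Gomory--Hu theorem \citep{gh}, there is a weighted tree on the agents with two properties. Deleting a tree edge splits the agents into a cut whose capacity in the network is the weight of that edge. The minimum cut between any two agents equals the least weight on the tree path between them.

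Put $\lambda_0=2d/\tau_*$ and contract all tree edges of weight above $\lambda_0$. We call the nodes of the resulting tree \emph{clusters}. A cluster $S$ has $d/\lambda(S)<\tau_*/2$. By the definition of $\tau_*$, it follows that $|S|\le m_0:=2M/\tau_*$.

A \emph{branch} is the set of agents on one side of an edge of the cluster tree. Let $\mathcal A$ be the family of sets obtained from the set of all agents by removing at most two branches. Then $|\mathcal A|\le4n^2$, and every $A\in\mathcal A$ has cut capacity at most $2\lambda_0$. We use the following fact.
\begin{quote}
$(*)$ If at most $Y$ agents are marked, then all but at most $2Y$ clusters are contained in a set $A\in\mathcal A$ that has no marked agent.
\end{quote}
To see this, take the smallest subtree containing the marked clusters. It has at most $Y$ leaves, and hence at most $Y$ nodes of degree three or more. At any unmarked cluster other than these nodes, at most two of the branches leading away from it contain marks. Removing those branches gives $A$.

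Put $b=\lfloor c\tau_*/\ell^2\rfloor$, with $c$ so small that
\begin{equation}\label{eq:b}
2\lambda_0b\le D/8,\qquad\mu bm_0\le1/4 .
\end{equation}
We claim that each phase is completed within $b$ rounds with probability at most $1/10$. Assume $b\ge1$ and condition on $\cH_t$ with $r_t<\infty$. Number the rounds from $r_t$ onward as $1,\dots,b+1$, and answer all their queries with $g^{(t)}$. Write $\theta_j=\theta_{t,j}$. It suffices to bound the probability that a query hits $\theta_\ell$.

A \emph{$j$-source} is a pair (agent, round $r\le b$) whose sample is $\xi=1$ and, if $j\ge2$, one of whose queries hits $\theta_{j-1}$. Let $Y_j$ be the number of $j$-sources.

\textbf{Keys do not cross small cuts.} Fix $j$ and $A\in\mathcal A$. Consider the event that an agent of $A$ hits $\theta_j$ in some round, although $A$ had no $j$-source in any earlier round. Before the first such hit, the answers given inside $A$ are unchanged if we delete from $g^{(t)}$ the terms containing $p(w_j;\theta_j)$ or $\eta_{t,j}$. Indeed, for each of these terms either $\xi=0$ or its gate vanishes near the query.

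By \eqref{eq:b}, at most $D/8$ bits enter $A$ during $b$ rounds. Fix any string of incoming bits, and run the agents of $A$ on that string with those terms deleted. Their queries are independent of $\theta_j$. By \eqref{eq:ball} and a union bound over strings and queries, the event has probability at most $2^{D/8}\cdot2n(b+1)e^{-D/4}$. Let $\mathcal E$ be the union of these events over all $j$ and $A$. Since $b\le M$, $\ell\le T$ and $D\ge D_0$,
\[
\Pr(\mathcal E)\le8\ell n^3(b+1)e^{-D/8}\le\frac1{40n}.
\]

\textbf{Sources die out.} Fix a round and mark the agents of the earlier $j$-sources. Outside $\mathcal E$, fact $(*)$ shows that at most $2Y_jm_0$ agents hit $\theta_j$ in this round. Each sample is drawn after its queries are chosen. So \eqref{eq:b} and $m_0\ge1$ give
\[
\E Y_1=\mu bn\le\frac n4,\qquad
\E Y_{j+1}\le\mu b\big(2m_0\,\E Y_j+n\Pr(\mathcal E)\big)\le\frac12\E Y_j+\frac1{160}.
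\]
Hence $\E Y_\ell\le n2^{-\ell-1}+\frac1{80}\le\frac1{20}+\frac1{80}$. A hit of $\theta_\ell$ requires $Y_\ell\ge1$ or $\mathcal E$. Its probability is at most $\frac1{20}+\frac1{80}+\frac1{40}<\frac1{10}$, which proves the claim.

By Markov's inequality and Lemma~\ref{lem:ideal}, with positive probability all phases fit into $R$ rounds and at least half of them last $b+1$ rounds or more. Therefore $R\ge P(b+1)/2\gtrsim T(1+\tau_*)/\ell^4$. \qed

\section{Proofs of the Upper Bounds}

\subsection{Proof of Theorem~\ref{thm:upper}}

\textbf{Convergence.} Let $\Sigma=L^2\sum_{k<K}\E\norm{x^{k+1}-x^k}^2$ and $e^k=z^k-\nabla F(\hat x^k)$. The optimality condition of the proximal step gives
\[
\ip{z^k}{x^{k+1}-x^k}+\Psi(x^{k+1})-\Psi(x^k)\le-L\norm{x^{k+1}-x^k}^2 .
\]
By smoothness and Young's inequality,
\[
\Phi(x^{k+1})\le\Phi(x^k)-\frac L4\norm{x^{k+1}-x^k}^2+\frac1L\norm{z^k-\nabla F(x^k)}^2 .
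\]
Since $L\norm{\hat x^k-x^k}\le\delta$ and $L\Delta\le K\delta^2$, summing over $k$ yields
\begin{equation}\label{eq:descent}
\Sigma\le12K\delta^2+8\sum_{k<K}\E\norm{e^k}^2 .
\end{equation}
For $k\ge1$ put $\rho_k=L^2\,\E\norm{\hat x^k-\hat x^{k-h_k}}^2$. For each $h$ there are at most $K/h$ indices $1\le k<K$ with $h_k=h$, and their intervals $[k-h,k)$ are disjoint. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:rho}
\sum_{k\ge1:\,h_k=h}\rho_k\le2h\Sigma+\frac{8K\delta^2}h .
\end{equation}

Given the past, the team average at iteration $k$ is unbiased for $\nabla F(\hat x^k)$ if $h_k=H$, and for $\nabla F(\hat x^k)-\nabla F(\hat x^{k-h})$ if $h_k=h<H$. This is where we use that the instance is homogeneous, or that $H=1$ and $m=n$. Sampling contributes expected variance at most $\delta^2$ in the first case and $\rho_k/(64Jh^2)$ in the second. Rounding adds at most $\delta^2/(4J)$.

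Each $e^k$ is a sum of at most $J$ of these errors, exactly one of which is of the first kind. They are martingale differences, so their variances add. The error of an iteration $k$ with $h_k=h<H$ enters only $e^k,\dots,e^{k+h-1}$. By \eqref{eq:rho},
\[
\sum_{k<K}\E\norm{e^k}^2\le\frac54K\delta^2+\sum_{h<H}\frac{2h\Sigma+8K\delta^2/h}{64Jh}\le2K\delta^2+\frac\Sigma{32},
\]
where $h$ ranges over powers of two. With \eqref{eq:descent}, this gives $\Sigma\le38K\delta^2$ and $\sum_k\E\norm{e^k}^2\le4K\delta^2$.

The map $\cG(x,z,1/L)$ is $2L$-Lipschitz in $x$ and $1$-Lipschitz in $z$. Hence
\[
\norm{\cG(\hat x^k,\nabla F(\hat x^k),1/L)}\le L\norm{x^{k+1}-x^k}+\norm{e^k}+2\delta .
\]
The mean square at the output is thus at most $3(38+4+4)\delta^2\le\epsilon/4$.

\textbf{Rounds.} We have $K/H\asymp N$. The iterations with $h_k=H$ take $\cO(NM/m)$ rounds in total. If $H>1$, then $m\le H$ and $KH\asymp NM$. For each $h<H$, the iterations with $h_k=h$ take at most
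\[
\frac Kh\Big(\frac{64JhH}m+1\Big)\lesssim\frac{JNM}m
\]
rounds. Summing over $h$ gives the bound on $R$.

\textbf{Bits.} Let $k\ge1$ and $h=h_k$. The leader's message has second moment $\rho_k/L^2$. Every other message has second moment $\cO(\rho_k+m_h\delta^2)$. This follows from Assumption~\ref{a:mss} if $h<H$, and from the smoothness of $F_i$ and the batch size if $h=H$. So in grid units every message $a$ satisfies $\E\norm a^2/d\lesssim J(1+\rho_k/\delta^2)$. By concavity of the logarithm, its expected length is at most a constant times
\[
d\log\big(2J(1+\rho_k/\delta^2)\big)\lesssim d\Big(J+\frac{\rho_k}{h^2\delta^2}\Big).
\]
By \eqref{eq:rho}, these bounds sum to $\cO(dJK/h)$ over the iterations with $h_k=h$. Such an iteration has no messages if $m_h=1$, and at most $m_h\le2mh/H$ messages otherwise. Summing over the $J$ values of $h$ gives $\cO(J^2mdN)$ bits. Iteration $0$ adds $\cO(md(J+\log(2+\zeta^2/\epsilon)))$ bits.

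On a graph, number the agents in breadth-first order from the leader, so that every team spans a subtree. The leader's message is passed down this subtree, and exact integer partial sums are passed up. Each tree edge carries two messages per iteration. The bounds on second moments grow by a factor at most $m^2$, so the bounds on lengths grow by a factor $\cO(\log(2m))$. \qed

\subsection{Proof of the Upper Bound in Theorem~\ref{thm:net}}

Let $S$ attain $\tau_*$, and run Algorithm~\ref{alg} with $H=1$ and team $S$. The convergence proof above does not use $m\le M$. So by Markov's inequality the output is $\epsilon$-stationary with probability at least $3/4$. If $|S|=1$, no communication is needed.

Otherwise, consider $\hat x^k$ and $\sum_{i\in S}v_i^k$ in grid units. Since $\Sigma\le38K\delta^2$ and $K\lesssim\zeta^2/\epsilon$, their second moments are bounded by a fixed polynomial in $n$, $d$ and $\zeta^2/\epsilon$. So with probability at least $11/12$, all their entries in all iterations fit in signed words of $W\lesssim\log(nd\zeta^2/\epsilon)$ bits. Transmitting these vectors modulo $2^W$ therefore gives success probability at least $2/3$.

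Replace each edge $e$ by $\mathrm{cap}(e)$ parallel edges. Lau \citep{lau} proved that if every cut separating two nodes of $S$ has at least $26\nu$ edges, then there are $\nu$ edge-disjoint trees that each contain $S$. So we have $\nu=\max\{1,\lfloor\lambda(S)/26\rfloor\}$ such trees. Assign at most $\lceil d/\nu\rceil$ coordinates to each of them.

A tree adds one coordinate in $W$ rounds, starting from the least significant bit. In each round the nodes act in order from the leaves to the leader. A node adds its children's bits, its own bit (zero if it is outside $S$) and its carry. It forwards the lowest bit of the result and keeps the rest as its carry. Broadcasting one coordinate also takes $W$ rounds. Each iteration thus takes
\[
\Big\lceil\frac{\sigma^2}{|S|\delta^2}\Big\rceil+2W\Big\lceil\frac d\nu\Big\rceil\lesssim W(1+\tau_*)
\]
rounds, and there are $K\asymp T$ iterations. \qed

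\end{document}
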